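# The two highest threshold logarithms to all orders, with exact $z$ and top-mass dependence, for Higgs and pseudoscalar Higgs boson production

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficients of $\alpha_s^k\ln^{2k-1}(1-z)$ and $\alpha_s^k\ln^{2k-2}(1-z)$ in $gg\to H$ and $gg\to A$ are derived for every $k$, to all powers of $1-z$, and for finite top mass. The mass dependence sums to a Bessel function. The formula agrees with the NNLO and N³LO calculations and gives new terms from N³LO on.

---

In 2003 Contogouris and Papachristou [1] compared the exact NLO and NNLO corrections to $gg\to H$ and $gg\to A$ with the part built from $\delta(1-z)$ and $[\ln^m(1-z)/(1-z)]_+$. They found numerically that this part dominates when $\tau=m_H^2/S$ is not too small. The agreement improved when the terms $\ln^m(1-z)$ were also kept, as proposed in [2]. Their comparison stopped at NNLO, and it used the heavy-top limit at masses where that limit fails.

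The heavy-top cross section has since been calculated at N³LO [3,4], and the top-mass dependence at NNLO [5,6]. At higher orders, work on the remaining "hard" part has concentrated on the first power correction in $1-z$ [7,8,9]. For the higher powers, Ref. [8] made heavy-top predictions at N³LO and N⁴LO. These rest on a conjecture about physical evolution kernels and leave out quark–gluon mixing.

Here we derive the two highest logarithms of the hard part at every order and every power, including mixing and the top mass. We use the cancellation of poles in $d=4-2\epsilon$ dimensions, following [10,11,12]. As noted in [11], this leaves the second logarithm undetermined. At N³LO the missing information came from an explicit two-loop calculation [3]. We obtain it to all orders from unitarity.

The derivation assumes the standard properties of perturbative QCD listed as (i)–(iii) below. They are not mathematical theorems at all orders, and our result has the same status as other resummations based on them.

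---

Consider first the $gg$ contribution to $pp\to H+X$,

$$\sigma_H=\tau\sigma_0\,(f_g\otimes f_g\otimes\eta)(\tau),\qquad \eta=\delta(1-z)+\sum_{k\ge1}a^k\eta^{(k)}(z),\qquad a=\frac{\alpha_s}{\pi}. \tag{1}$$

Here $\sigma_0$ contains the exact top loop, and our $\eta$ is that of [1] divided by $z$. We use the $\overline{\rm MS}$ scheme with $n_f$ light flavours and both scales equal to $m_H$. The ratio $m_t/m_H$ is fixed, with $m_H\ne2m_t$. Put $y=1-z$, $\ell=\ln y$, $b_0=(11C_A-2n_f)/12$, $c=C_F-C_A$, and

$$\begin{aligned}
p&=\frac{(1-z+z^2)^2}{zy},\qquad h=-\frac12\,p\ln z-\frac{11y^3}{24z},\\
Q&=-\frac{1+3z^2-4z^3+z^4}{zy}\ln z-\frac{y(11+2z+11z^2)}{3z},\\
S&=2(1+z)\ln z+\frac{y(4+7z+4z^2)}{3z}.
\end{aligned}\tag{2}$$

For $z<1$ the heavy-top NLO term is $4C_A(p\ell+h)$. Also $p\otimes p=2p\ell+Q$ and $S=p_{gq}\otimes p_{qg}$, where $p_{gq}=(1+y^2)/z$ and $p_{qg}=z^2+y^2$.

The top mass enters through the known one-loop amplitudes for $gg\to Hg$ [13]. Divide them by the lowest-order $ggH$ form factor and write the result as $A_\infty+R_0$. The heavy-top amplitude $A_\infty$ is normalized so that its helicity sum is $\sum|A_\infty|^2=(m_H^8+s^4+t^4+u^4)/(stu)$. With $t=-syv$ and $u=-sy(1-v)$, define

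$$J_1=\frac{C_Ay}{m_H^2}\int_0^1\!dv\sum{\rm Re}\,(A_\infty^*R_0),\qquad J_2=\frac{C_Ay}{2m_H^2}\int_0^1\!dv\sum|R_0|^2 . \tag{3}$$

Then $J_1+J_2$ is the mass correction to $\eta^{(1)}$ for $z<1$. One has $J_1=O(y)$ and $J_2=O(y^3)$.

**Our result is that, for all $k\ge1$ and $z<1$,**

$$\boxed{\begin{aligned}
\eta^{(k)}={}&n_k\,p\,\ell^{2k-1}+\Big\{n_k\Big[h+(k-1)\Big(Q-\frac7{16}\,p\ln z-\frac{(2k-1)b_0}{6C_A}\,p\Big)\Big]\\
&+s_kS+m_kJ_1+m_k'J_2\Big\}\,\ell^{2k-2}+O(\ell^{2k-3}).
\end{aligned}}\tag{4}$$

The equality holds at every power of $y$. The constants are $n_k=2(2C_A)^k/(k-1)!$ and

$$\begin{aligned}
\sum_k s_k\lambda^{k-1}&=C_Fn_f\,\lambda\,e^{2C_A\lambda}\,\frac{\Phi(c\lambda)}{2(c\lambda)^2},\\
\sum_k m_k\lambda^{k-1}&=e^{2C_A\lambda}I_0(\sqrt{C_A\lambda}),\qquad
\sum_k m'_k\lambda^{k-1}=e^{2C_A\lambda}I_0^2(\sqrt{C_A\lambda}).
\end{aligned}\tag{5}$$

Here $I_0$ is the modified Bessel function. In terms of Vogt's function $\mathcal B(x)=\sum_nB_nx^n/(n!)^2=1-x/2+x^2/24-\dots$, where $B_n$ are the Bernoulli numbers [10],

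$$\begin{aligned}
\Phi(x)&=\mathcal B(-x)e^{3x/2}-1-\frac52x-\int_0^x\!dx'\,\mathcal B'(x')\mathcal B(-x')\\
&=2x^2+\frac{85}{72}x^3+\frac{155}{288}x^4+\dots
\end{aligned}\tag{6}$$

The first values beyond NLO are:

| $k$ | $s_k/(C_Fn_f)$ | $m_k/C_A^{k-1}$ | $m'_k/C_A^{k-1}$ |
|---|---|---|---|
| 2 | $1$ | $9/4$ | $5/2$ |
| 3 | $(203C_A+85C_F)/144$ | $161/64$ | $99/32$ |
| 4 | $(627C_A^2+370C_AC_F+155C_F^2)/576$ | $4297/2304$ | $1457/576$ |

---

To derive (4) we use the following properties.

**(i) Factorization [14].** The unfactorized Higgs cross sections are $W_{ij}=\tilde\eta_{mn}\otimes Z_{mi}\otimes Z_{nj}$, with $\tilde\eta$ regular in $\epsilon$. The indices run over the gluon and the quark singlet. The matrix $Z$ is a series of pure poles obeying $(\epsilon a+b_0a^2+\dots)\partial_aZ=-P\otimes Z$, where $P$ is the matrix of splitting functions. The same $Z$ factorizes deep inelastic scattering (DIS). Infrared poles of amplitudes, and soft gluons at leading power, exponentiate as usual.

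**(ii) Regions [3,10,11].** For $z<1$, the order $a^k$ of $W$ is a sum of terms $y^{-j\epsilon}$ times a series in $y$, with $2\le j\le2k$. In DIS, $1\le j\le k$. An $n$-loop amplitude for a Higgs boson and three partons, one of them soft, is a sum of terms $(-t)^{-i\epsilon}(-u)^{-j\epsilon}$ times a series in the soft momentum, with $0\le i,j\le n$. The term $i=j=0$, the hard region, is obtained by expanding the integrands.

**(iii) Order of the poles.** Each such term has at most the pole $\epsilon^{-2n}$ in an amplitude, and $\epsilon^{-(2k-1)}$ in a cross section at $z<1$.

In Mellin space $y^{-j\epsilon}$ becomes $N^{j\epsilon}$, multiplying a formal series in $1/N$. Put $L=\ln N$, and say that a term $a^k\epsilon^{-m}L^r$ has *depth* $2k-m-r$. Depths add in products. By (iii), all power-suppressed terms have depth at least 1, and this includes the off-diagonal channels.

We write $\simeq$ for equality up to the following terms:

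- in $gg$ entries, $N^0$ terms of depth $\ge2$ and power-suppressed terms of depth $\ge3$;
- in off-diagonal entries, terms of depth $\ge2$;
- in $qq$ entries, terms of depth $\ge1$.

Discarded terms remain of this type in the matrix products of (i). In $\eta^{(k)}$ they give $O(\ell^{2k-3})$.

---

The first step is to find the hard region of the amplitude $A$ for $gg\to Hg$. Let $F$ be the $ggH$ form factor, normalized to 1 at lowest order. Its leading poles are $e^{-2\theta}$, where $\theta=aC_A/(4\epsilon^2)$.

The hard region is a Taylor series in the soft momentum, apart from the tree-level propagator poles at $t=0$ and $u=0$. Their residues are a tree vertex times $F$. Hence

$$A_{\rm hard}=FA_\infty+\text{regular terms}, \tag{7}$$

where "regular" means free of these poles. We shall show that the leading poles, $a^n\epsilon^{-2n}$, are

$$A_{\rm hard}=e^{-2\theta}\big[A_\infty+R_0\,I_0(2\sqrt\theta)\big]. \tag{8}$$

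Set $m_H=1$, $T=(-t)^{-\epsilon}$ and $U=(-u)^{-\epsilon}$. By (i), the leading poles of the full amplitude are the dipole factor $e^{-\theta(1+T+U)}$ times a finite function. By (ii), the order $\theta^n$ of that function is a polynomial of degree at most $n$ in each of $T$ and $U$. To be finite it must vanish to order $2n$ at $T=U=1$, so it is a multiple of $(1-T)^n(1-U)^n$. Since $1+T+U=2+TU-(1-T)(1-U)$, we can write

$$A=e^{-\theta(2+TU)}\Big[A_\infty+R\big(\theta(1-T)(1-U)\big)\Big],\qquad R(x)=\sum_{n\ge0}R_nx^n. \tag{9}$$

Setting $T=U=0$ and comparing with (7) shows that every $R_n$ is regular. Two parts of (9) will be needed:

$$A\big|_{T^0}=e^{-2\theta}\big[A_\infty+R(\theta(1-U))\big],\qquad A\big|_{T^1U^0}=-\theta e^{-2\theta}R'(\theta). \tag{10}$$

Unitarity relates them.¹ Continue to decay kinematics and take the discontinuity in $t$. The $T^1$ term comes only from the two-particle cut, with a tree $2\to2$ amplitude on one side and a $T^0$ term on the other. Additional cut partons or light-parton loops at the scale $t$ give higher powers of $T$. Top loops in the $2\to2$ amplitude have no leading poles.

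In the rest frame of the cut pair, label directions by a complex stereographic coordinate $w$, with $w=0$ along the spectator gluon. Let $w_0$ be the direction of the external soft gluon, so that $u\propto|w_0|^2$ for small $w_0$. The tree amplitude and the measure give a kernel $\nu(w,w_0)/|w-w_0|^2$, with $\nu$ analytic in the coordinates and their conjugates. For identical gluons, the second exchange pole only cancels the symmetry factor. The cut therefore acts on a $T^0$ term $f$ as

$$\mathcal Kf=-\theta T\Big(\!-\frac\epsilon\pi\Big)\int d^{2-2\epsilon}w\,\frac{\nu(w,w_0)f(w)}{|w-w_0|^2}. \tag{11}$$

The normalization is fixed by the forward divergence, which must reproduce the dipole term $-\theta Tf$. Thus $\nu(w_0,w_0)=1$ for gluon exchange that preserves the helicities. In all other cases, including quark exchange, $\nu(w_0,w_0)=0$.

The $U^0$ part of (11) is obtained by expanding the kernel in $w_0$, using

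$$\frac1{|w-w_0|^2}=\sum_{r,s\ge0}\frac{w_0^r\,\bar w_0^s}{w^{r+1}\bar w^{s+1}}.$$

Take $f=|w|^{-2j\epsilon}\varphi(w)$ with $\varphi$ regular. The $(r,s)$ term diverges logarithmically at $w=0$ only when it multiplies the monomial $w^r\bar w^s$ of $\nu\varphi$. It then gives $-\pi/((j+1)\epsilon)$. Summing over $r$ and $s$ rebuilds the Taylor series of $\nu\varphi$, so the leading pole is

$$\mathcal K(U^j\varphi)\big|_{U^0}=-\frac{\theta T}{j+1}\,\nu(w_0,w_0)\,\varphi(w_0). \tag{12}$$

There are three contributions to consider.

1. *A quark pair in the cut.* The argument for (9), with the appropriate dipole factor, expresses the leading poles of the $Hgq\bar q$ amplitude through its hard region. That region is regular in $w$, because a pole would have the vanishing massless $Hq\bar q$ form factor as its residue. So (12) applies and gives zero.

2. *The term $A_\infty$ in (10).* Its cut is $e^{-2\theta}$ times the gluon cut of the one-loop heavy-top amplitude. Besides the dipole terms, that amplitude has the double logarithm $-\frac14aC_A\ln(-t)\ln(-u)\,A_\infty$ for every helicity [16]. In (9) this means $R_1=0$ when $R_0=0$. Hence this cut has no $T^1U^0$ leading pole.

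3. *The term $R$ in (10).* By (12), each $U^j$ is replaced by $-\theta T/(j+1)=-\theta T\int_0^1U^jdU$.

Comparing with (10) gives

$$R'(\theta)=\int_0^1dU\,R\big(\theta(1-U)\big),\qquad\text{that is,}\qquad R_{n+1}=\frac{R_n}{(n+1)^2}. \tag{13}$$

So $R_n=R_0/(n!)^2$, which proves (8).

The $j=2$ term of $W_{gg}$ comes only from the emission of one gluon with all loops hard. Insert (7). The square of $FA_\infty$ gives $|F|^2$ times the heavy-top NLO real emission. The other terms have convergent angular integrals, so only their leading poles (8) matter. With $Y=y^{-\epsilon}$ and the bare coupling $a_0=a(1-b_0a/\epsilon+\dots)$,

$$W_{gg}\big|_{j=2}\simeq|F|^2a_0w_1+aY^2e^{-4\theta}G(\theta), \tag{14}$$

where

$$w_1=Y^2\Big[-\frac{2C_Ap}{\epsilon}+4C_Ah+O(\epsilon)\Big],\qquad G(x)=J_1I_0(2\sqrt x)+J_2I_0^2(2\sqrt x).$$

¹ For two-particle cuts as generators of logarithms see [15]. Bessel functions occur in other double-logarithmic problems, such as soft-fermion exchange [17].

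---

The second step is to find $Z$. Let $\mathcal T$ be the $2\times2$ matrix of unfactorized DIS structure functions. Its rows are scalar and photon exchange, its columns are $g$ and $q$, and it equals 1 at lowest order. We construct a candidate for $\mathcal T$ and then show that it is the only possibility.

Let $g=-\frac12C_Fp_{gq}(N)$ and $q=-\frac12n_fp_{qg}(N)$, and put

$$V(a)=e^{aK/\epsilon},\qquad K=\begin{pmatrix}0&gN^\epsilon\\ qN^\epsilon&c\,(N^\epsilon-1)/\epsilon\end{pmatrix}. \tag{15}$$

This is a matrix form of the leading-logarithmic structure found in [10,12]. Each factor $g$ or $q$ raises the depth by one.

The matrix $V$ factorizes as $V=CZ_V$, with $C$ regular in $\epsilon$. To see this, solve

$$\epsilon a\,\partial_aC=aKC-C\gamma,\qquad C|_{a=0}=1, \tag{16}$$

order by order. At order $a^n$, choose the $\epsilon$-independent coefficient $\gamma_n$ of $\gamma(a)$ so that the right side vanishes at $\epsilon=0$. Then $C$ is regular. Define the pure-pole matrix $Z_V$ by $\epsilon a\partial_aZ_V=\gamma Z_V$ and $Z_V(0)=1$. The product $CZ_V$ obeys the same equation as $V$, so they are equal.

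We need three further facts.

- The first coefficients are $\gamma_1=K(0)$ and $\gamma_2=[K(0),K'(0)]$, where the argument is $\epsilon$. The $gg$ entry of $\gamma_2$ vanishes.
- The matrix $V(aN^\epsilon)$ has the same pole factor $Z_V(a)$. Indeed $Z_V(aN^\epsilon)Z_V(a)^{-1}$ is the ordered exponential of $\int_0^Ld\xi\,\gamma(ae^{\epsilon\xi})$, which is regular.
- Including $b_0$ in the equation for $Z_V$ raises the depth of any affected term by one. It therefore changes only discarded terms.

Now define two scalar exponents, for DIS and for Higgs production:

$$\begin{aligned}
E'&=\ln|F'|^2\,\delta(y)+a_0Y\Big[-\frac{C_Ap}\epsilon+e(z)\Big]-\frac{a^2C_Ap}{2\epsilon^2}\big[b_0Y^2-C_A\ln z\,(Y-Y^2)\big],\\
E&=\ln|F|^2\,\delta(y)+a_0w_1-\frac{a^2C_Ap}{\epsilon^2}\big[b_0Y^4-C_A\ln z\,(Y^3-Y^4)\big].
\end{aligned}\tag{17}$$

Here $F'$ is the spacelike form factor, and both form factors are renormalized. The function $e(z)$ is chosen to reproduce one-loop scalar-exchange DIS; its form is not needed. The $N^0$ parts of (17) are the standard soft-gluon exponents. For $z<1$ the pole part of $E'$ is

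$$\simeq-\frac{aC_Ap}\epsilon+a^2\Big[\frac{b_0C_Ap}{2\epsilon^2}+\frac{C_A^2\,p\,\ell\ln z}{2\epsilon}\Big], \tag{18}$$

and that of $E$ is twice this. Expression (18) is the logarithm of the pole factor for the splitting function $aC_Ap-a^2C_A^2p\,\ell\ln z$. The second term is the only one containing $\ell$ in the two-loop $P_{gg}$ [18].

Consequently $e^{E'}V(a)$ factorizes as in (i) and has the form required by (ii) and (iii). To our accuracy it has the correct one-loop terms, $N^0$ terms and two-loop $P_{gg}$. We claim that

$$\mathcal T\simeq e^{E'}V(a). \tag{19}$$

Suppose this holds below order $a^k$, with $k\ge2$. All poles at order $a^k$ except the simple one are fixed by lower orders. So the difference of the two sides has at most a simple pole.

Fix an entry and a power of $1/N$. Let $\delta=1$ or $2$ be the lowest depth at which the difference might be nonzero. At that depth it has the form

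$$\epsilon^{-(2k-\delta)}\sum_jd_jN^{j\epsilon}=\epsilon^{-(2k-\delta)}\sum_{r\ge0}\frac{(\epsilon L)^r}{r!}\sum_jj^rd_j, \tag{20}$$

with $1\le j\le k$. The absence of multiple poles gives $\sum_jj^rd_j=0$ for $0\le r\le2k-\delta-2$. For $k>\delta$ this Vandermonde system forces all $d_j$ to vanish.

The only other case is $k=\delta=2$ in the $gg$ entry. There the simple pole is also absent, because the two-loop splitting functions agree, and this supplies the second equation. This proves (19), and with it the form of $Z$.

---

The third step treats Higgs production in the same way. For $ij=gg$ and $qg$ we claim that

$$W_{ij}\simeq e^EV_{gi}(aN^\epsilon)V_{gj}(aN^\epsilon)+\delta_{ig}\delta_{jg}\,aN^{2\epsilon}e^{4\theta(N^{2\epsilon}-1)}\,G\big(\theta(1-N^\epsilon)^2\big). \tag{21}$$

The first term factorizes with the $Z$ just found. The second has depth 2 and is a regular function times the depth-0 part of $Z_{gg}^2$. Both have the form (ii).

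The $j=2$ part of the $gg$ entry equals (14). This is because $V_{gg}(aN^\epsilon)-1$ contains only $j\ge4$, and the last term of $E$ only $j=3,4$.

Proceed again by induction on $k$. Since $Z$ is now known, the difference of the two sides of (21) has no poles at all. It has the form (20) with $2\le j\le2k$, and there are $2k-\delta$ equations.

- For $\delta=1$ there are $2k-1$ equations for $2k-1$ unknowns.
- For $\delta=2$, needed only for $gg$, there are $2k-2$ equations. Eq. (14) gives $d_2=0$, which leaves $2k-2$ unknowns.

In both cases all $d_j$ vanish. This proves (21).

It remains to remove $Z$ and set $\epsilon=0$. This gives

$$\eta(N)\simeq e^{E_0}\,C_{gg}^2+a\,e^{2aC_AL^2}G(aC_AL^2/4), \tag{22}$$

where $E_0$ is the Mellin transform of

$$4aC_A(p\ell+h)-a^2\Big(4b_0C_A+\frac72C_A^2\ln z\Big)p\,\ell^2. \tag{23}$$

From here on $C$ is the solution of (16) with $K$ replaced by $N^\epsilon K$, and $\gamma$ is unchanged.

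We need $C_{gg}$ at $\epsilon=0$ to first order in $\kappa=gq/(cL)^2$. Put $x=acL^2$. To first order in $g$ and $q$,

$$\gamma_{qq}=acL,\qquad\gamma_{gq}=ag\,\mathcal B(x),\qquad\gamma_{qg}=aq\,\mathcal B(-x).$$

At order $1/N$ this is the result of [10], quoted in Eqs. (15)–(18) of [11]. It holds at all powers because these entries are $g$ or $q$ times a function of $L$ alone.

Let $v$ be a left eigenvector of $N^\epsilon K$ with eigenvalue $\omega(\epsilon)$. By (16) the row $vC$ obeys $\epsilon a\partial_a(vC)=vC(a\omega-\gamma)$. At $\epsilon=0$ it is therefore a multiple $f\xi$ of a left eigenvector $\xi$ of $\gamma$. Multiplying the $O(\epsilon)$ equation by the corresponding right eigenvector $\chi$ gives

$$\partial_a\ln f=\omega'(0)-\frac{(\partial_a\xi)\chi}{\xi\chi}. \tag{24}$$

For the gluon-like eigenvalue,

$$\omega=-\frac{gq\,\epsilon N^{3\epsilon}}{c\,(N^\epsilon-1)},\qquad \xi=\Big(1,-\frac{g\mathcal B(x)}{cL}\Big),\qquad \chi=\Big(1,-\frac{q\mathcal B(-x)}{cL}\Big)^{T},$$

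so that $a\omega'(0)=-\frac52\kappa x$. For the quark-like eigenvalue, $a\omega'(0)=\frac32x$ and $\xi=(q\mathcal B(-x)/(cL),1)$. In both cases $v$ at $\epsilon=0$ is $\xi$ at $x=0$. The first components of $vC=f\xi$ then read

$$\begin{aligned}
C_{gg}-\frac g{cL}C_{qg}&=1-\kappa\Big[\frac52x+\int_0^x\!dx'\,\mathcal B'(x')\mathcal B(-x')\Big],\\
\frac q{cL}C_{gg}+C_{qg}&=\frac q{cL}\,\mathcal B(-x)e^{3x/2}.
\end{aligned}\tag{25}$$

Hence $C_{gg}=1+\kappa\Phi(x)$, with $\Phi$ as in (6).

The terms of (22) containing $\kappa$ or $G$ have depth 2 and no pole at $z=1$. They return to $z$ space by the replacement $L^2\to\ell^2$. Since $gq=\frac14C_Fn_fS(N)$, they give (5).

For $e^{E_0}$ we use a convolution rule. Let $f_1,f_2$ have at most simple poles at $z=1$, read as plus distributions, and let $\hat f=\lim_{z\to1}yf$. Then

$$(\ell^jf_1)\otimes(\ell^mf_2)=\ell^{j+m+1}\Big[\frac{\hat f_1f_2}{j+1}+\frac{\hat f_2f_1}{m+1}\Big]+\ell^{j+m}f_1*f_2+O(\ell^{j+m-1}), \tag{26}$$

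where $f_1*f_2$ is the non-logarithmic part of $f_1\otimes f_2$. This follows by expanding

$$y^\alpha f_1\otimes y^\beta f_2=y^{\alpha+\beta}\Big[\frac{\hat f_1f_2}\alpha+\frac{\hat f_2f_1}\beta+f_1*f_2+O(\alpha,\beta)\Big]$$

in $\alpha$ and $\beta$. We have $\hat p=1$, $\hat h=\hat Q=0$ and $p*p=Q$. Induction on $k$ then gives

$$(p\ell+h)^{\otimes k}=k\,2^{1-k}\big[p\,\ell^{2k-1}+(h+(k-1)Q)\,\ell^{2k-2}+\dots\big]. \tag{27}$$

The $a^2$ term of (23), of the form $X\ell^2$, is needed only once. By (26) and (27) it contributes

$$\frac{(2C_A)^{k-2}}{(k-2)!}\Big[X+\frac23(k-2)\hat Xp\Big]\ell^{2k-2}$$

at order $a^k$. Adding these terms gives (4).

---

We next compare (4) with explicit calculations. No NNLO or N³LO coefficient function was used to derive it.

*N³LO, heavy top.* For $k=3$, after removing the plus distribution, the coefficient of $\ell^4$ is

$$\begin{aligned}
&C_A^3\Big[\frac{671z^3-641z^2+751z-671}{9z}-\frac{27z^4-86z^3+81z^2-22z+27}{zy}\ln z\Big]\\
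&\quad+\frac{20}9C_A^2n_f\Big(p-\frac1y\Big)+\frac{C_Fn_f}{144}(203C_A+85C_F)\,S .
\end{aligned}$$

This is Eq. (2.17) of [3]. The coefficient of $\ell^5$ agrees with Eq. (2.18) of that paper.

*NNLO, finite top mass.* With $\varrho=m_H^2/m_t^2$, the NLO results of [5] give

$$J_1=y\Big(-\frac3{20}\varrho+\frac7{800}\varrho^2+\frac{1697}{672000}\varrho^3+\dots\Big)+O(y^2).$$

Multiplying by $m_2=27/4$ gives $-81/80$, $189/3200$ and $15273/896000$. These are the three mass-dependent coefficients of $y\ell^2$ in Eq. (21) of Harlander and Ozeren [5]. Without the Bessel function, $m_2$ would be 6.

*Two-loop amplitude.* Relative to the dipole factor, (9) multiplies $R_0$ by $e^{-X}I_0(2\sqrt X)=1-X^2/4+\dots$, where $X=\frac14aC_A\ln(-t)\ln(-u)$. The same term appears in the soft limit of the two-loop remainder of the minimal three-point form factor in $\mathcal N=4$ Yang–Mills theory [19].

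*N⁴LO.* At $z=1$ the regular part of $\eta^{(4)}$ is $-\frac{16}3C_A^4\ell^7+(\frac{77}3C_A^4+\frac{56}3b_0C_A^3)\ell^6+\dots$. This confirms the first two terms of the prediction in Eq. (2.12) of de Florian et al. [8].

To our knowledge, the mass terms for $k\ge3$ and the mixing terms for $k\ge4$ are new.

---

The pseudoscalar case needs only one further observation. Its heavy-top three-gluon amplitudes are the scalar ones times $\pm i$, with the sign set by the number of negative helicities [20]. The tree amplitude in the cut (11) preserves that number, so the term $A_\infty$ again gives no contribution to (13). The sum $\sum|A_\infty|^2$ is unchanged, and the massless $Aq\bar q$ form factor also vanishes.

Thus (4) holds for $gg\to A$, with $J_1$ and $J_2$ computed from the pseudoscalar top loop. In the heavy-top limit the two highest logarithms for $H$ and $A$ are therefore identical, at every order and every power of $y$. This was previously known through NNLO [21].

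---

Lastly we return to the hadronic comparison of [1]. There $L^{(k)}$ denotes the fraction of the order-$a^k$ cross section that is not given by the distributions in $z\eta$. Suppose that $(f_g\otimes f_g)(x)$ behaves as $(1-x)^b$ near $x=1$, with $b>-1$, and put $\Lambda=-\ln(1-\tau)$.

By (4), the distributions contribute $n_k(1-\tau)^b\Lambda^{2k}/(2k)$ at leading order in $\Lambda$. Since $zp-1/y\to-2$, the hard part contributes $2n_k(1-\tau)^{b+1}\Lambda^{2k-1}/(b+1)$. So for every fixed $k$ and $m_t$, and for both $H$ and $A$,

$$L^{(k)}=\frac{4k\,(1-\tau)}{(b+1)\,\Lambda}\,\big[1+O(1/\Lambda)\big],\qquad\tau\to1. \tag{28}$$

For the heavy-top scalar, this leading term also follows from [7]. The gain from (4) lies in the remainder. Adding its regular terms to the distributions lowers the error from $\Lambda^{2k-1}$ to $\Lambda^{2k-3}$ at every power of $1-\tau$. We make no claim about numerical accuracy at LHC values of $\tau$, where lower logarithms are known to be important [3].

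---

In conclusion, given (i)–(iii), the two highest logarithms of the $gg$ coefficient functions for $H$ and $A$ are known in closed form to all orders, with their full dependence on $z$ and on the top mass. The highest logarithm does not depend on the mass. The second depends on it only through the two one-loop integrals (3), starting two powers of $1-z$ beyond the distributions. The dominance observed in [1] therefore holds as $\tau\to1$ at every order, without the heavy-top approximation.
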